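\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\ue}{\mathrm{e}}

\title[Generalized eigenvectors via Green's formula]
{Generalized eigenvectors of unbounded Jacobi matrices:
A short proof via Green's formula}
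\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of \'Swiderski and Trojan on the size of
generalized eigenvectors of periodically perturbed unbounded Jacobi matrices.
In the critical case, one Wronskian identity replaces the asymptotic expansion
of transfer matrices. It also gives a closed formula for the exceptional
interval.
\end{abstract}

\maketitle

\section{Introduction}
Given positive numbers $(a_n : n \geq 0)$ and real numbers $(b_n : n \geq 0)$,
consider the Jacobi matrix
\[
	A =
	\begin{pmatrix}
		b_0 & a_0 & 0 & \ldots \\
		a_0 & b_1 & a_1 & \ldots \\
		0 & a_1 & b_2 & \\
		\vdots & \vdots & & \ddots
	\end{pmatrix},
\]
acting on its maximal domain in $\ell^2$. Its \emph{generalized eigenvectors}
for $\lambda \in \RR$ are the non-zero real solutions $(u_n : n \geq 0)$ of
\begin{equation}
	\label{eq:rec}
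	a_{n-1} u_{n-1} + b_n u_n + a_n u_{n+1} = \lambda u_n, \qquad (n \geq 1).
\end{equation}
This article concerns the estimate
\begin{equation}
	\label{eq:main}
	\frac{c_1}{a_n} (u_0^2 + u_1^2) \leq u_{n-1}^2 + u_n^2
	\leq \frac{c_2}{a_n} (u_0^2 + u_1^2), \qquad (n \geq 1).
\end{equation}
We say that \eqref{eq:main} \emph{holds on} an interval $I$ if one pair of
constants $c_1, c_2 > 0$ works for all $\lambda \in I$ and all generalized
eigenvectors for $\lambda$. When $\sum_n a_n^{-1} = \infty$, such an estimate
excludes subordinate solutions, so the spectrum of $A$ is absolutely continuous
inside $I$, see \cite{KP, Clark}.

Clark \cite{Clark} obtained \eqref{eq:main} for unbounded coefficients under
bounded variation hypotheses. Coefficients with a periodic pattern may behave
differently. Double weights were analysed by Moszy\'nski \cite{Mosz}, periodic
modulations by Janas and Naboko \cite{JN}, and additive periodic perturbations
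by Janas, Naboko and Stolz \cite{JNS}. \'Swiderski and Trojan \cite{ST1} brought
these classes together in two theorems, stated in terms of the total
$N$-variation
\[
	\calV_N(c_n) = \sum_{n \geq 1} \abs{c_{n+N} - c_n}.
\]
Our aim is to give a simpler proof of both. The first treats the \emph{regular}
case.

\begin{maintheorem}[\cite{ST1}]
	\label{thm:A}
	Fix $N \geq 1$ and assume
	\[
		\calV_N\bigg(\frac{1}{a_n}\bigg) + \calV_N\bigg(\frac{b_n}{a_n}\bigg)
		+ \calV_1\bigg(\frac{a_{n+N}}{a_n}\bigg) < \infty.
	\]
	Assume also that, for $0 \leq j < N$,
	\begin{enumerate}[(a)]
		\item $a_n \to \infty$ as $n \to \infty$;
		\item $b_{kN+j}/a_{kN+j} \to q_j$ as $k \to \infty$;
		\item $a_{kN+j-1}/a_{kN+j} \to r_j > 0$ as $k \to \infty$.
	\end{enumerate}
	Put
	\begin{equation}
		\label{eq:F}
		\calF =
		\begin{pmatrix} 0 & 1 \\ -r_{N-1} & -q_{N-1} \end{pmatrix}
		\cdots
		\begin{pmatrix} 0 & 1 \\ -r_0 & -q_0 \end{pmatrix},
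		\qquad
		E = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.
	\end{equation}
	If $\det(E \calF + \calF^t E^t) > 0$, then \eqref{eq:main} holds on every
	compact interval.
\end{maintheorem}

The determinant condition fails when $\calF = \pm \Id$. This happens in the
\emph{critical} case, where $r_j \equiv 1$ and $q_j \equiv q$ with
\begin{equation}
	\label{eq:q}
	q = 2 \cos \theta, \qquad \theta = \frac{m \pi}{N}, \qquad
	m \in \{1, \ldots, N-1\}.
\end{equation}
For $n \in \ZZ$, let $v_n = \sin((n+1)\theta)/\sin \theta$. This is the value at
$q/2$ of the $n$th Chebyshev polynomial of the second kind.

\begin{maintheorem}[\cite{ST1}]
	\label{thm:B}
	With $q$ as in \eqref{eq:q}, assume
	\[
		\calV_N(a_n - a_{n-1}) + \calV_N\bigg(\frac{1}{a_n}\bigg)
		+ \calV_N(b_n - q a_n) < \infty.
	\]
	Assume also that, for $0 \leq j < N$,
	\begin{enumerate}[(a)]
		\item $a_n \to \infty$ as $n \to \infty$;
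		\item $b_n - q a_n \to 0$ as $n \to \infty$;
		\item $a_{kN+j} - a_{kN+j-1} \to s_j$ as $k \to \infty$.
	\end{enumerate}
	Put $S = s_0 + \cdots + s_{N-1} = \lim_{n} (a_{n+N} - a_n)$, and denote by
	$\lambda_- \leq \lambda_+$ the zeros of
	\[
		P(\lambda) = \frac{N^2 \lambda^2 - N q S \lambda}{4 - q^2}
		+ S \sum_{j=1}^{N-1} s_j v_{j-1}^2
		- \sum_{j,l=1}^{N-1} s_j s_l v_{j-1} v_{l-1} v_{j-l} - \frac{S^2}{4}.
	\]
	Then \eqref{eq:main} holds on every compact interval disjoint from
	$[\lambda_-, \lambda_+]$.
\end{maintheorem}

Our proof also shows that
\begin{equation}
	\label{eq:gap}
	\lambda_\pm = \frac{S \cos \theta \pm \abs{\hat{s}}}{N},
	\qquad\text{where}\qquad
	\hat{s} = \sum_{j=0}^{N-1} s_j \ue^{2 i j \theta}.
\end{equation}
We have not seen this formula in the literature.

In \cite{ST1} the two theorems are obtained from two separate convergence
arguments for Tur\'an determinants. Most of the work lies in the critical case.
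There the $N$-step transfer matrix is compared with a power of an auxiliary
$n$-dependent matrix, and both are expanded to first order. The regularity and
the limit of the first-order term, and then the discriminant of that limit, are
found by means of identities for Chebyshev polynomials and their derivatives.
\'Swiderski \cite{S3} extended this analysis to periodic modulations, using
associated orthonormal polynomials. Abstract criteria appeared later in
\cite[Theorem A]{ST2} for the regular case, by iterated diagonalization, and in
\cite[Theorem A]{ST3} for the critical one. The latter takes the regularity of
the first-order term and the sign of its discriminant as hypotheses, which still
have to be verified.

We avoid this expansion altogether. Green's formula, summed over one period,
expresses the Tur\'an form \emph{exactly} as a sum of $N$ scalar products, see
\eqref{eq:green}. Each factor has bounded variation and an evident limit. The
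limiting form turns out to be a constant plus a single cosine, so one can see at
once when it is definite. The polynomial $P$ plays no part in the argument, and
we only check at the end that its zeros are the numbers \eqref{eq:gap}.

Several ingredients are borrowed. The use of Tur\'an determinants as almost
conserved quantities goes back to \cite{MN, GVA}. Theorem~\ref{thm:crit} below
is a condensed form of the argument in \cite[Theorem 3]{ST1} and
\cite[Theorem A]{ST3}, normalized so that the determinant of the transfer matrix
cancels and both cases are covered together. The extra factor $a_n$ in the
critical case is taken from \cite{ST1}, where it is traced to \cite{Mosz}.
Green's formula is classical, see \cite[Chapter 1]{Teschl}. Our limiting form is
the one familiar from first-order perturbation theory at a closed gap of a
periodic operator, compare \cite{Kuts}. All proofs below are self-contained.

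Section~\ref{sec:prelim} fixes the setting. Theorems~\ref{thm:A} and~\ref{thm:B}
are proved in Section~\ref{sec:bounds}. Section~\ref{sec:appl}, which is not
needed for them, contains two examples and the extension to periodic
modulations.

\subsection*{Notation}
For $x, x' \in \RR^2$ we put $[x, x'] = x_1 x_2' - x_2 x_1'$. The unit circle in
$\RR^2$ is $\sS^1$. We write $f \asymp g$ if $f/g$ lies between two positive
constants depending only on $A$, $N$ and the interval $I$.

\section{Preliminaries}
\label{sec:prelim}
Fix $N \geq 1$ and a compact interval $I$. In terms of the column vectors
$\vec{u}_n = (u_{n-1}, u_n)^t$, the relation \eqref{eq:rec} reads
\[
	\vec{u}_{n+1} = B_n \vec{u}_n, \qquad
	B_n =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{n-1}}{a_n} & \frac{\lambda - b_n}{a_n}
	\end{pmatrix}.
\]
For $k \geq 1$ let $X_k = B_{kN+N-1} \cdots B_{kN}$. Then
\begin{equation}
	\label{eq:X}
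	\vec{u}_{(k+1)N} = X_k \vec{u}_{kN}, \qquad
	\det X_k = \frac{a_{kN-1}}{a_{(k+1)N-1}}.
\end{equation}

Let $\calD$ be the set of sequences $(f_k : k \geq 1)$ of continuous real
functions of $(\lambda, x) \in I \times \sS^1$ such that
$\sum_k \norm{f_{k+1} - f_k}_\infty < \infty$. Such sequences are bounded and
converge uniformly. They form an algebra, because
\[
	f_{k+1} g_{k+1} - f_k g_k = f_{k+1} (g_{k+1} - g_k) + (f_{k+1} - f_k) g_k.
\]
For the same reason, numerical sequences of finite $N$-variation are bounded and
form an algebra. If $(c_n)$ is one of them, then $(c_{kN+j} : k \geq 1)$ belongs
to $\calD$ for each $j \geq 0$.

In both theorems we shall verify that
\begin{equation}
	\label{eq:H}
	\calV_N\bigg(\frac{1}{a_n}\bigg) + \calV_N\bigg(\frac{b_n}{a_n}\bigg)
	+ \calV_N\bigg(\frac{a_{n-1}}{a_n}\bigg) < \infty,
	\qquad
	\inf_{n \geq 1} \frac{a_{n-1}}{a_n} > 0.
\end{equation}
This condition has two immediate consequences.
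\begin{enumerate}[(i)]
	\item We have $a_{n-1} \asymp a_n$. The matrices $B_n$ and $B_n^{-1}$ are
	bounded uniformly in $n \geq 1$ and $\lambda \in I$, so
	$\norm{\vec{u}_{n+1}} \asymp \norm{\vec{u}_n}$.
	\item For each $j \geq 0$, both coordinates of $B_{kN+j} \cdots B_{kN} x$,
	regarded as sequences in $k$, belong to $\calD$. Their limits may be
	computed factor by factor.
\end{enumerate}

\section{Bounds on generalized eigenvectors}
\label{sec:bounds}

\subsection{Tur\'an-type determinants}
Given real numbers $\kappa_k$, define quadratic forms on $\RR^2$, depending on
$\lambda$, by
\begin{equation}
	\label{eq:Q}
	Q_k(x) = \kappa_k [x, X_k x].
\end{equation}
At $x = \vec{u}_{kN}$ this is a multiple of an $N$-shifted Tur\'an determinant
of $u$.

\begin{theorem}
	\label{thm:crit}
	Assume \eqref{eq:H}. If, for some choice of $(\kappa_k)$, the sequence
	$(Q_k)$ belongs to $\calD$ and its limit has no zeros on $I \times \sS^1$,
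	then \eqref{eq:main} holds on $I$.
\end{theorem}
\begin{proof}
	By uniform convergence and compactness, there are $\delta > 0$ and
	$M \geq 1$ such that $\delta \leq \abs{Q_k} \leq \delta^{-1}$ on
	$I \times \sS^1$ for $k \geq M$. For a generalized eigenvector $u$ with
	$\lambda \in I$, set
	\[
		h_n = a_{n-1} \norm{\vec{u}_n}^2, \qquad
		T_k = a_{kN-1} \abs{Q_k(\vec{u}_{kN})},
	\]
	so that $T_k \asymp h_{kN}$ for $k \geq M$. Since
	$[Xx, Xx'] = (\det X) [x, x']$, we have $Q_k(X_k x) = (\det X_k) Q_k(x)$.
	By \eqref{eq:X}, this means that
	\[
		T_k = a_{(k+1)N-1} \abs{Q_k(\vec{u}_{(k+1)N})}.
	\]
	Thus $T_{k+1}/T_k = \abs{Q_{k+1}(x)}/\abs{Q_k(x)}$, where $x$ is the unit
	vector in the direction of $\vec{u}_{(k+1)N}$. Consequently,
	\[
		\abs{\log T_{k+1} - \log T_k}
		\leq \delta^{-1} \norm{Q_{k+1} - Q_k}_\infty, \qquad (k \geq M).
	\]
	The right-hand side is summable, so $h_{kN} \asymp h_{MN}$ for $k \geq M$.
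	By (i), $h_{n+1} \asymp h_n$, and every $n \geq 1$ is within distance $MN$
	of some $kN$ with $k \geq M$. Hence $h_n \asymp h_{MN} \asymp h_1$ for all
	$n \geq 1$. As $a_{n-1} \asymp a_n$, this is \eqref{eq:main}.
\end{proof}

\subsection{Regular case}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
	By (c), $a_{n-1} \asymp a_n$. Therefore \eqref{eq:H} follows from the
	hypotheses and the identity
	\[
		\frac{a_{n+N-1}}{a_{n+N}} - \frac{a_{n-1}}{a_n}
		= \frac{a_{n-1}}{a_{n+N}}
		\bigg(\frac{a_{n+N-1}}{a_{n-1}} - \frac{a_{n+N}}{a_n}\bigg).
	\]
	Take $\kappa_k = 1$. By (ii), $(Q_k)$ belongs to $\calD$ and tends to
	\[
		[x, \calF x]
		= -\tfrac{1}{2} \big\langle (E \calF + \calF^t E^t) x, x \big\rangle.
	\]
	A real symmetric $2 \times 2$ matrix with positive determinant is definite,
	so Theorem~\ref{thm:crit} applies.
\end{proof}

\subsection{Critical case}
Assume now the hypotheses of Theorem~\ref{thm:B}, and write
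\[
	\sigma_n = a_n - a_{n-1}, \qquad \beta_n = b_n - q a_n.
\]
Since $a_{n-1}/a_n = 1 - \sigma_n/a_n$ and $b_n/a_n = q + \beta_n/a_n$, these
two sequences have finite $N$-variation and tend to $1$ and $q$, respectively.
In particular, \eqref{eq:H} is satisfied. The relation \eqref{eq:rec} takes the
form
\begin{equation}
	\label{eq:pert}
	u_{n+1} + q u_n + u_{n-1}
	= \frac{(\lambda - \beta_n) u_n + \sigma_n u_{n-1}}{a_n}.
\end{equation}
We compare it with the limiting recurrence. For $x \in \sS^1$, let $y$ solve
\begin{equation}
	\label{eq:free}
	y_{j+1} + q y_j + y_{j-1} = 0, \qquad (y_{-1}, y_0) = (x_1, x_2).
\end{equation}
By \eqref{eq:q}, there are $t > 0$ and $\varphi \in \RR$ such that
\begin{equation}
	\label{eq:y}
	y_j = (-1)^j t \cos(j \theta + \varphi).
\end{equation}
Hence $y_{j+N} = \gamma y_j$, where $\gamma = (-1)^{N+m}$.

\begin{proposition}
	\label{prop:green}
	For $\kappa_k = \gamma a_{kN-1}$, the sequence $(Q_k)$ belongs to $\calD$,
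	and its limit is
	\begin{equation}
		\label{eq:limit}
		Q(x) = \sum_{j=0}^{N-1} \big(\lambda y_j^2 + s_j y_j y_{j-1}\big).
	\end{equation}
\end{proposition}
\begin{proof}
	Let $n = kN$, and let $u$ be the solution of \eqref{eq:rec} with
	$\vec{u}_n = x$. The Wronskian $W_j = y_{j-1} u_{n+j} - y_j u_{n+j-1}$
	satisfies $W_0 = 0$ and $W_N = \gamma [x, X_k x]$. By \eqref{eq:free},
	\[
		W_{j+1} - W_j = y_j (u_{n+j+1} + q u_{n+j} + u_{n+j-1}).
	\]
	Summing over $j$ and inserting \eqref{eq:pert}, we obtain
	\begin{equation}
		\label{eq:green}
		Q_k(x) = \sum_{j=0}^{N-1} \frac{a_{n-1}}{a_{n+j}} \, y_j
		\big((\lambda - \beta_{n+j}) u_{n+j} + \sigma_{n+j} u_{n+j-1}\big).
	\end{equation}
	As a sequence in $k$, every factor on the right belongs to $\calD$. Indeed,
	$y_j$ and $\lambda$ do not depend on $k$. The sequences $\beta_{n+j}$ and
	$\sigma_{n+j}$ are in $\calD$ by hypothesis, with limits $0$ and $s_j$. The
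	quotient $a_{n-1}/a_{n+j}$ is a product of $j+1$ ratios of consecutive
	weights, each in $\calD$ with limit $1$. Finally, $u_{n+j}$ and $u_{n+j-1}$
	are in $\calD$ by (ii). They tend to $y_j$ and $y_{j-1}$, because $B_n$
	tends to the transfer matrix of \eqref{eq:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	By \eqref{eq:y},
	\begin{align*}
		2 y_j^2 &= t^2 \big(1 + \cos(2 j \theta + 2 \varphi)\big), \\
		2 y_j y_{j-1}
		&= -t^2 \big(\cos \theta + \cos(2 j \theta + 2 \varphi - \theta)\big).
	\end{align*}
	Since $\ue^{2 i \theta}$ is an $N$th root of unity different from $1$, we
	have $\sum_{j=0}^{N-1} \ue^{2 i j \theta} = 0$. Thus \eqref{eq:limit}
	becomes
	\[
		Q(x) = \frac{t^2}{2} \Big( N \lambda - S \cos \theta
		- \operatorname{Re}\big(\ue^{i (2 \varphi - \theta)} \hat{s}\big) \Big).
	\]
	This does not vanish when $\abs{N \lambda - S \cos \theta} > \abs{\hat{s}}$.
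	By Proposition~\ref{prop:green} and Theorem~\ref{thm:crit}, the estimate
	\eqref{eq:main} holds on every compact interval disjoint from the interval
	with endpoints \eqref{eq:gap}.

	It remains to check that these endpoints are the zeros of $P$. Put
	$Z = \sum_{j=1}^{N-1} s_j \sin(j \theta) \ue^{i j \theta}$. Then
	$\hat{s} = S + 2 i Z$, so
	$\abs{\hat{s}}^2 = S^2 - 4 S \operatorname{Im} Z + 4 \abs{Z}^2$. From
	$\sin (j \theta) = v_{j-1} \sin \theta$ and
	$2 \cos((j-l) \theta) = v_{j-l} + v_{l-j}$ we get
	\[
		\operatorname{Im} Z = \sin^2 \theta \sum_{j=1}^{N-1} s_j v_{j-1}^2,
		\qquad
		\abs{Z}^2
		= \sin^2 \theta \sum_{j,l=1}^{N-1} s_j s_l v_{j-1} v_{l-1} v_{j-l}.
	\]
	As $4 - q^2 = 4 \sin^2 \theta$, it follows that
	\begin{align*}
		(4 - q^2) P(\lambda)
		&= N^2 \lambda^2 - 2 N S \lambda \cos \theta
		+ 4 S \operatorname{Im} Z - 4 \abs{Z}^2 - S^2 \sin^2 \theta \\
		&= (N \lambda - S \cos \theta)^2 - \abs{\hat{s}}^2. \qedhere
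	\end{align*}
\end{proof}

\section{Applications}
\label{sec:appl}
In the two examples below, $q$ is given by \eqref{eq:q} and $b_n = q a_n$. The
sequence $(\tilde{a}_n)$ is positive, tends to infinity, and satisfies
\[
	\calV_1(\tilde{a}_n - \tilde{a}_{n-1})
	+ \calV_1\bigg(\frac{1}{\tilde{a}_n}\bigg) < \infty.
\]
We write $s = \lim_n (\tilde{a}_n - \tilde{a}_{n-1})$, so $s \geq 0$.

\subsection{Multiple weights}
\begin{example}
	Let $a_{kN+j} = \tilde{a}_k$ for $0 \leq j < N$. Theorem~\ref{thm:B} applies
	with $s_0 = s$ and all other $s_j$ equal to zero. Hence $S = \hat{s} = s$,
	and \eqref{eq:gap} gives $\lambda_\pm = s (q \pm 2)/(2N)$, in agreement with
	\cite{ST1}.
\end{example}

\subsection{Additive periodic perturbations}
\begin{example}
	Let $a_n = \tilde{a}_n + d_n > 0$, where $(d_n)$ is $N$-periodic.
	Theorem~\ref{thm:B} applies with $s_j = s + d_j - d_{j-1}$. Hence $S = Ns$
	and $\hat{s} = (1 - \ue^{2 i \theta}) \sum_{j=0}^{N-1} d_j \ue^{2 i j \theta}$,
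	so that
	\[
		\lambda_\pm = s \cos \theta \pm \frac{2 \sin \theta}{N}
		\bigg| \sum_{j=0}^{N-1} d_j \ue^{2 i j \theta} \bigg|.
	\]
	The case $q = 0$ is worked out in \cite{ST1}.
\end{example}

\subsection{Periodic modulations}
The proof of Proposition~\ref{prop:green} does not depend on the explicit
formula \eqref{eq:y}, only on the relation $y_{j+N} = \gamma y_j$. It therefore
also yields the bounds of \cite[Theorem C]{S3}, with the exceptional interval
described as the range of a Rayleigh quotient.

\begin{theorem}
	\label{thm:mod}
	Let $(r_n)$ and $(q_n)$ be $N$-periodic, with $r_n > 0$, and let the matrix
	$\calF$ in \eqref{eq:F} equal $\gamma \Id$, where $\gamma \in \{-1, 1\}$.
	Assume that $a_n \to \infty$, and that the sequences
	\[
		\frac{1}{a_n}, \qquad \sigma_n = r_n a_n - a_{n-1}, \qquad
		\beta_n = b_n - q_n a_n
	\]
	have finite $N$-variation. Put $s_j = \lim_k \sigma_{kN+j}$ and
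	$z_j = \lim_k \beta_{kN+j}$. Let $J$ be the set of values of
	\[
		R(y) = \frac{\sum_{j=0}^{N-1} (z_j y_j^2 - s_j y_j y_{j-1})}
		{\sum_{j=0}^{N-1} y_j^2}
	\]
	on the non-zero real solutions of $y_{j+1} + q_j y_j + r_j y_{j-1} = 0$.
	Then $J$ is a compact interval, and \eqref{eq:main} holds on every compact
	interval disjoint from $J$.
\end{theorem}
\begin{proof}
	As $\calF$ is scalar, $N \geq 2$. So the denominator of $R$ is positive, and
	$J$ is a continuous image of $\sS^1$. Condition \eqref{eq:H} follows from
	$a_{n-1}/a_n = r_n - \sigma_n/a_n$ and $b_n/a_n = q_n + \beta_n/a_n$.

	Let $y$ be the solution with $(y_{-1}, y_0) = (x_1, x_2)$, and define $n$,
	$u$, $W_j$ and $\kappa_k$ as in Proposition~\ref{prop:green} and its proof.
	Again $W_0 = 0$ and $W_N = \gamma [x, X_k x]$, but now
	\[
		W_{j+1} - r_j W_j = \frac{y_j}{a_{n+j}}
		\big((\lambda - \beta_{n+j}) u_{n+j} + \sigma_{n+j} u_{n+j-1}\big).
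	\]
	Divide by $p_j = r_0 \cdots r_j$ and sum over $0 \leq j < N$. Since
	$p_{N-1} = \det \calF = 1$, we obtain \eqref{eq:green} with
	$a_{n-1}/a_{n+j}$ replaced by $a_{n-1}/(p_j a_{n+j})$. This factor belongs
	to $\calD$ and tends to $1$. Hence $(Q_k)$ belongs to $\calD$, with limit
	$(\lambda - R(y)) \sum_{j=0}^{N-1} y_j^2$, and Theorem~\ref{thm:crit}
	completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Clark}
S.~L. Clark.
A spectral analysis for self-adjoint operators generated by a class of second
order difference equations.
\emph{J. Math. Anal. Appl.}, 197:267--285, 1996.

\bibitem{GVA}
J.~S. Geronimo and W.~Van~Assche.
Approximating the weight function for orthogonal polynomials on several
intervals.
\emph{J. Approx. Theory}, 65:341--371, 1991.

\bibitem{JN}
J.~Janas and S.~Naboko.
Spectral analysis of selfadjoint Jacobi matrices with periodically modulated
entries.
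\emph{J. Funct. Anal.}, 191:318--342, 2002.

\bibitem{JNS}
J.~Janas, S.~Naboko, and G.~Stolz.
Spectral theory for a class of periodically perturbed unbounded Jacobi matrices:
elementary methods.
\emph{J. Comput. Appl. Math.}, 171:265--276, 2004.

\bibitem{KP}
S.~Khan and D.~B. Pearson.
Subordinacy and spectral theory for infinite matrices.
\emph{Helv. Phys. Acta}, 65:505--527, 1992.

\bibitem{Kuts}
A.~A. Kutsenko.
A note on sharp spectral estimates for periodic Jacobi matrices.
arXiv:1810.06948, 2018.

\bibitem{MN}
A.~M\'at\'e and P.~Nevai.
Orthogonal polynomials and absolutely continuous measures.
In \emph{Approximation Theory IV}, pages 611--617. Academic Press, 1983.

\bibitem{Mosz}
M.~Moszy\'nski.
Spectral properties of some Jacobi matrices with double weights.
\emph{J. Math. Anal. Appl.}, 280:400--412, 2003.

\bibitem{S3}
G.~\'Swiderski.
Periodic perturbations of unbounded Jacobi matrices III: The soft edge regime.
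\emph{J. Approx. Theory}, 233:1--36, 2018. arXiv:1707.06486.

\bibitem{ST1}
G.~\'Swiderski and B.~Trojan.
Periodic perturbations of unbounded Jacobi matrices I: Asymptotics of
generalized eigenvectors.
\emph{J. Approx. Theory}, 216:38--66, 2017. arXiv:1602.06273.

\bibitem{ST2}
G.~\'Swiderski and B.~Trojan.
Asymptotics of orthogonal polynomials with slowly oscillating recurrence
coefficients.
\emph{J. Funct. Anal.}, 278:108326, 2020. arXiv:1902.02341.

\bibitem{ST3}
G.~\'Swiderski and B.~Trojan.
Asymptotic behaviour of Christoffel--Darboux kernel via three-term recurrence
relation II.
\emph{J. Approx. Theory}, 261:105496, 2021. arXiv:2004.07826.

\bibitem{Teschl}
G.~Teschl.
\emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}.
Mathematical Surveys and Monographs 72. American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
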